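\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Hybrid roots at level zero]{Hybrid roots and level zero modules over twisted affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
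\thanks{2020 Mathematics Subject Classification: 17B10, 17B67.}
\thanks{Key Words: hybrid roots, quasi-integrable modules, parabolic induction.}

\begin{abstract}
Simple finite weight modules over a twisted affine Lie superalgebra $\LL$ are sorted according to the action of the real root vectors. Daneshvar, Kiamehr and Yousofzadeh proved a parabolic induction theorem for the level zero modules that have both a hybrid root and a pair of opposite full-locally nilpotent roots. We give a short proof of their theorem by establishing a stronger fact: no such $\LL$-module exists. The proof uses only $\mathfrak{sl}_2$-theory and the connectedness of the root system. The two kinds of roots can coexist for modules over subalgebras of $\LL$. For those modules we construct the three parabolic inductions of the theorem directly, with no bound on the weight multiplicities.
\end{abstract}

\maketitle

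\section{Introduction}
Parabolic induction is the main tool for classifying simple modules with finite dimensional weight spaces. Fernando \cite{Fer} used it for reductive Lie algebras, Dimitrov, Mathieu and Penkov \cite{DMP} for finite dimensional Lie superalgebras, and Dimitrov and Grantcharov \cite{DG} for affine Lie algebras. For a twisted affine Lie superalgebra $\LL$, the corresponding program was begun by Yousofzadeh \cite{Y1}.

On a simple finite weight $\LL$-module, a real root vector is either injective or locally nilpotent. Let $\delta$ generate the imaginary roots. A real root $\alpha$ is \emph{hybrid} if both behaviors occur among the roots in $\alpha+\ZZ\delta$, and \emph{full-locally nilpotent} if only the second one does. Modules all of whose real roots are hybrid are treated in \cite{Y1}. Quasi-integrable modules have roots of both kinds; at nonzero level they are treated in \cite{Y2}.

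Level zero is the subject of the main theorem of Daneshvar, Kiamehr and Yousofzadeh \cite[Theorem 3.2]{DKY}, recalled as Theorem~\ref{main} below. It starts from a simple finite weight $\LL$-module of level zero that has a hybrid root and a pair $\pm\beta$ of full-locally nilpotent roots. It attaches a subalgebra $\GG_T$ to this module and describes the simple $\GG_T$-submodules by three parabolic inductions. The proof in \cite{DKY} uses a type by type construction of extremal vectors over affine Lie algebras, a realization by loop modules, the theory of hybrid modules from \cite{Y1}, and a separate analysis of type $A(2m,2n)^{(4)}$. We know of no other proof, and the recent account \cite{Y3} refers to \cite{Y2,DKY} for modules with roots of both kinds.

In this paper we show that \emph{the hypotheses of that theorem are incompatible} (Theorem~\ref{none}). Thus the theorem holds in full, but vacuously. The argument has three steps.
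\begin{enumerate}
\item A hybrid root prevents the support from containing a two-sided progression $\lambda+p\ZZ\delta$.
\item At level zero, the reflections in the roots of $\beta+\ZZ\delta$ produce such a progression from every weight $\lambda$ with $(\lambda,\beta)\ne0$. So the coroot of $\beta$ acts as zero.
\item Since the root system is connected, all real root vectors then act as zero. So no root is hybrid.
\end{enumerate}
The model for this result is the triviality of integrable highest weight modules of level zero \cite[Chapter 12]{Kac}. Producing progressions by pairs of reflections is a standard device for level zero integrable modules; see \cite{Ch}, and \cite[\S3]{Y3} for the super case. Our contribution is to combine it with step (1).

The stated aim of \cite{DKY} is to describe modules over the subalgebras $\GG_T$. That problem is not empty if the module is no longer required to lie in an $\LL$-module with the same properties (Example~\ref{example}). We therefore also prove the parabolic induction statements in this generality, by a direct construction (Theorem~\ref{sub}). Step (2) makes the first induction trivial, and step (1) gives the second. The boundedness assumption of \cite{DKY} is not needed.

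Section~2 fixes the notation and proves the standard module-theoretic facts that we use. The proof of the main theorem is in \S\ref{s-main} and depends only on \S\ref{s-sl2} and \S\ref{s-aff}. The extension to subalgebras is in \S\ref{s-sub}.

\section{Preliminaries}
\subsection{General notions}\label{s-gen}
We work over $\CC$. Modules are $\ZZ_2$-graded, and $\UU$ denotes the universal enveloping algebra. Let $\fk=\bigoplus_{\alpha\in\Phi}\fk^\alpha$ be a Lie superalgebra with a root space decomposition relative to a finite dimensional even abelian subalgebra $\fh=\fk^0$. A \emph{finite weight module} is a nonzero $\fk$-module $V=\bigoplus_{\lambda\in\fh^*}V^\lambda$ whose weight spaces $V^\lambda$ are finite dimensional. Its set of weights is $\supp(V)$.

A linear functional $\zeta:\spn_\RR\Phi\to\RR$ splits $\Phi$ into the sets $\Phi^+_\zeta,\Phi^\circ_\zeta,\Phi^-_\zeta$ on which it is positive, zero and negative. Accordingly $\fk=\fk^+_\zeta\oplus\fk^\circ_\zeta\oplus\fk^-_\zeta$. Let $N$ be a simple weight $\fk^\circ_\zeta$-module, with $\fk^+_\zeta$ acting as zero. Then $N$ is a sum of full weight spaces of $\UU(\fk)\otimes_{\UU(\fk^\circ_\zeta\oplus\fk^+_\zeta)}N$, and every proper submodule lies in the sum of the remaining weight spaces. So there is a unique simple quotient, written $\Ind_\zeta(N)$. As in \cite{DMP}, a simple module is \emph{cuspidal} if it is not of this form for any $\zeta\neq0$.

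The next proposition is well known \cite{DMP,Y1}. It is used only in \S\ref{s-sub}.

\begin{Pro}\label{ind}
Let $V$ be a simple finite weight $\fk$-module, and put $V_\zeta:=\{v\in V\mid\fk^+_\zeta v=0\}$.
\begin{itemize}
\item[(a)] If $V_\zeta\neq0$, then $V_\zeta$ is a simple $\fk^\circ_\zeta$-module and $V\simeq\Ind_\zeta(V_\zeta)$.
\item[(b)] If $\Phi$ is finite, then $V_\zeta$ is nonzero and cuspidal for some $\zeta$.
\end{itemize}
\end{Pro}
\begin{proof}
(a) The space $V_\zeta$ is a $\fk^\circ_\zeta$-submodule. Let $0\ne w\in V_\zeta$ be homogeneous of weight $\mu$. By the PBW theorem, $V=\UU(\fk^-_\zeta)\UU(\fk^\circ_\zeta)w$. Hence $\zeta(\nu-\mu)\le0$ for all $\nu\in\supp(V)$, and the weight spaces for which equality holds add up to $\UU(\fk^\circ_\zeta)w$. If $\nu$ is a weight of $V_\zeta$, equality holds by symmetry. So every such $w$ generates $V_\zeta$, and both claims follow.

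(b) Among the $\zeta$ with $V_\zeta\ne0$, such as $\zeta=0$, take one with $\Phi^\circ_\zeta$ minimal. Suppose $V_\zeta$ is induced along a functional $\eta\ne0$, and extend $\eta$ to $\spn_\RR\Phi$. For small $\varepsilon>0$ we have $V_{\zeta+\varepsilon\eta}=(V_\zeta)_\eta\ne0$ and $\Phi^\circ_{\zeta+\varepsilon\eta}\subsetneq\Phi^\circ_\zeta$, a contradiction.
\end{proof}

\subsection{On $\mathfrak{sl}_2$-modules}\label{s-sl2}
Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. The following fact and its proof by the Casimir element are classical; compare \cite{Fer} and \cite[Proposition 2.4]{DKY}.

\begin{lem}\label{sl2}
Let $X$ be an $\mathfrak{sl}_2$-module on which $e$ is locally nilpotent and the eigenspaces $X_a$ of $h$ are finite dimensional. For each $a\in\CC$, we have $X_{a+2j}=0$ for all large integers $j$.
\end{lem}
\begin{proof}
We may assume $\operatorname{Re}a>0$. If the claim fails, then by applying powers of $e$ we find, for infinitely many $j>0$, a vector $0\ne v_j\in X_{a+2j}$ with $ev_j=0$. Since
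\[e^jf^jv_j=j!\,(a+j+1)(a+j+2)\cdots(a+2j)\,v_j\neq0,\]
the vectors $f^jv_j\in X_a$ are nonzero. The Casimir element $(h+1)^2+4fe$ acts on them by the distinct scalars $(a+2j+1)^2$. This contradicts $\dim X_a<\infty$.
\end{proof}

\subsection{Twisted affine Lie superalgebras}\label{s-aff}
Let $\LL=\bigoplus_{\alpha\in R}\LL^\alpha$ be a twisted affine Lie superalgebra with nonzero odd part, standard Cartan subalgebra $\HH=\LL^0$ and canonical central element $c$. We recall its structure from \cite{vdL}; see also \cite[Appendix A]{Y1} and \cite[\S2.3]{DKY}.

The root spaces are finite dimensional, and $\LL$ has a nondegenerate even invariant form. This form identifies $\lambda\in\HH^*$ with an element $t_\lambda\in\HH$, so that $(\mu,\lambda)=\mu(t_\lambda)$, and it gives
\[[\LL^\alpha,\LL^{-\alpha}]=\CC t_\alpha\qquad(\alpha\in R).\]
There are pairwise orthogonal, linearly independent elements $\delta,\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ of $\HH^*$ with
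\[t_\delta=c,\qquad(\delta,\delta)=0,\qquad(\epsilon_i,\epsilon_i)=1,\qquad(\delta_p,\delta_p)=-1.\]
The set $R$ consists of $\ZZ\delta$ and the elements $\dot\alpha+k\delta$, where $\dot\alpha$ heads a column of the following table ($i\ne j$, $p\ne q$) and $k$ belongs to the set shown.
\[
\begin{array}{c|c|c|c|c}
&\pm\epsilon_i,\ \pm\delta_p&\pm\epsilon_i\pm\epsilon_j,\ \pm\delta_p\pm\delta_q,\ \pm\epsilon_i\pm\delta_p&\pm2\epsilon_i&\pm2\delta_p\\ \hline
A(2m,2n-1)^{(2)}&\ZZ&\ZZ&2\ZZ+1&2\ZZ\\
A(2m-1,2n-1)^{(2)}&\emptyset&\ZZ&2\ZZ+1&2\ZZ\\
A(2m,2n)^{(4)}&\ZZ&2\ZZ&4\ZZ+2&4\ZZ\\
D(m+1,n)^{(2)}&\ZZ&2\ZZ&\emptyset&2\ZZ
\end{array}
\]
Here $n\geq1$ in the first and last rows, $mn\geq2$ in the second, and $m+n\geq1$ in the third. In every type, $R+4\ZZ\delta=R$.

For $S\subseteq R$, let $\dot S$ be the finite set obtained by deleting the $\delta$-components of the elements of $S$. A root $\alpha\notin\ZZ\delta$ is \emph{real} if $(\alpha,\alpha)\ne0$ and \emph{nonsingular} otherwise. We write $S_{re}$ and $S_{ns}$ for the sets of such roots in $S$. If $\alpha$ is real, then $\LL^\alpha=\CC x_\alpha$, and $x_\alpha,x_{-\alpha}$ generate $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ according as they are even or odd. If $\alpha$ is nonsingular, then $\LL^\alpha$ is odd and $2\alpha\notin R$.

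The root system is connected in the following sense:
\begin{equation}\label{conn}
\parbox{0.85\textwidth}{any two elements of $R\setminus\ZZ\delta$ are joined by a finite chain of roots in which consecutive terms are not orthogonal.}
\end{equation}
Indeed, if $mn=0$, then $\dot R\setminus\{0\}$ is an irreducible root system of type $BC$. If $mn\neq0$, the chains $\epsilon_i+\delta_p,\ \epsilon_i-\delta_q,\ \epsilon_j+\delta_q$, with arbitrary indices, connect all the elements $\epsilon_i\pm\delta_p$, and no nonzero element of $\dot R$ is orthogonal to all of these.

A nonempty set $S\subseteq R$ is \emph{symmetric} if $S=-S$ and \emph{closed} if $(S+S)\cap R\subseteq S$. If it is both, then $\GG_S:=\bigoplus_{\alpha\in S}\LL^\alpha$ is a subalgebra containing $\HH$; for example, $\GG_R=\LL$. Let $V$ be a finite weight $\GG_S$-module. It has \emph{level zero} if $cV=0$, that is, if $(\lambda,\delta)=0$ for all $\lambda\in\supp(V)$. We call $\alpha\in S_{re}$ \emph{injective} or \emph{locally nilpotent} if $x_\alpha$ acts on $V$ in that way. We also put
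\[\langle\lambda,\alpha\rangle:=\frac{2(\lambda,\alpha)}{(\alpha,\alpha)},\qquad s_\alpha(\lambda):=\lambda-\langle\lambda,\alpha\rangle\alpha\qquad(\lambda\in\HH^*).\]
The next lemma is standard; see \cite[\S4]{Y1}.

\begin{lem}\label{basic}
Let $V$ be a finite weight $\GG_S$-module and let $\alpha\in S_{re}$.
\begin{itemize}
\item[(a)] If $\alpha$ is injective, then $\supp(V)+\alpha\subseteq\supp(V)$.
\item[(b)] If $\alpha$ is locally nilpotent and $\lambda\in\HH^*$, then $\lambda+j\alpha\notin\supp(V)$ for all large integers $j$.
\item[(c)] If $\alpha$ and $-\alpha$ are locally nilpotent and $\lambda\in\supp(V)$, then $\langle\lambda,\alpha\rangle\in\ZZ$ and $s_\alpha(\lambda)\in\supp(V)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is clear. Let $r=1$ if $x_\alpha$ is even and $r=2$ if it is odd. There is an $\mathfrak{sl}_2$-triple $e,h,f$ in $\GG_S$ such that $e$ and $f$ act as nonzero multiples of $x_\alpha^r$ and $x_{-\alpha}^r$, and $\mu(h)=\langle\mu,r\alpha\rangle$ for $\mu\in\HH^*$. It acts on $X=\bigoplus_{j\in\ZZ}V^{\lambda+jr\alpha}$, and the $j$-th summand is the eigenspace $X_{\lambda(h)+2j}$. Lemma~\ref{sl2}, applied for $\lambda$ and for $\lambda+\alpha$, gives (b).

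In (c), $X$ is a sum of finite dimensional modules. So $\lambda(h)$ is an integer, and $-\lambda(h)$ is also an eigenvalue of $h$ on $X$. It remains to note that $\langle\lambda,\alpha\rangle=r\lambda(h)$ and $X_{-\lambda(h)}=V^{s_\alpha(\lambda)}$.
\end{proof}

\begin{deft}\label{hyb}
Suppose $\ZZ\delta\subseteq S$, so that $(S+\ZZ\delta)\cap R=S$. A root $\alpha\in S_{re}$ is \emph{full-locally nilpotent} on $V$ if every root in $\alpha+\ZZ\delta$ is locally nilpotent. It is \emph{hybrid} if $\alpha+\ZZ\delta$ contains both an injective root and a locally nilpotent root.
\end{deft}

The up-nilpotent and down-nilpotent hybrid roots of \cite[\S2.3.1]{DKY} are hybrid in this sense by their definition. For simple $\LL$-modules the converse is \cite[Theorem 4.8]{Y1}, which we do not need.

\section{Main results}
In this section, $S$ is a symmetric closed subset of $R$ containing $\ZZ\delta$. The main theorem needs only the case $S=R$.

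\subsection{Modules over $\LL$}\label{s-main}
\begin{lem}\label{key}
Let $V$ be a finite weight $\GG_S$-module that has a hybrid root.
\begin{itemize}
\item[(a)] $\supp(V)$ contains no set of the form $\lambda+p\ZZ\delta$ with $0\ne p\in\ZZ$.
\item[(b)] If $V$ has level zero and $\pm\beta\in S_{re}$ are full-locally nilpotent, then $t_\beta V=0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Choose an injective root $\alpha$ and a locally nilpotent root $\alpha+k\delta$. Suppose that $\lambda+p\ZZ\delta\subseteq\supp(V)$, where we may take $p>0$. By Lemma~\ref{basic}(a),
\[\lambda+jp(\alpha+k\delta)=(\lambda+jpk\delta)+jp\alpha\in\supp(V)\qquad\text{for all }j\geq0.\]
This contradicts Lemma~\ref{basic}(b) for the root $\alpha+k\delta$.

(b) Let $\lambda\in\supp(V)$ and $b:=\langle\lambda,\beta\rangle$. For each $j\in\ZZ$, the elements $\pm(\beta+4j\delta)$ are locally nilpotent roots. Since $(\lambda,\delta)=0$, we have $\langle\lambda-b\beta,\beta+4j\delta\rangle=-b$. So Lemma~\ref{basic}(c) shows that $b\in\ZZ$ and
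\[\lambda+4jb\,\delta=s_{\beta+4j\delta}\,s_\beta(\lambda)\in\supp(V)\qquad\text{for all }j\in\ZZ.\]
By (a), $b=0$. Thus $\lambda(t_\beta)=0$ for every weight $\lambda$.
\end{proof}

We recall the sets used in \cite{DKY}. Let $\kappa=2$ in type $A(2m-1,2n-1)^{(2)}$ and $\kappa=1$ in the other types. Given a finite weight $\GG_S$-module, put
\begin{equation}\label{T}
\begin{aligned}
T(1)_{re}&:=\{\alpha\in S_{re}\mid\pm\alpha\text{ are full-locally nilpotent}\},\\
T(2)_{re}&:=\{\alpha\in S_{re}\mid\pm\alpha\text{ are hybrid}\},\qquad T_{re}:=T(1)_{re}\cup T(2)_{re},\\
T(i)^\times&:=T(i)_{re}\cup\Big(R_{ns}\cap\big(\tfrac1\kappa(\dot T(i)_{re}+\dot T(i)_{re})+\ZZ\delta\big)\Big),\\
T(i)_{im}&:=\ZZ\delta\cap(T(i)^\times+T(i)^\times),\qquad T(i):=T(i)^\times\cup T(i)_{im},\\
T&:=\ZZ\delta\cup T_{re}\cup\Big(R_{ns}\cap\big(\tfrac1\kappa(\dot T_{re}+\dot T_{re})+\ZZ\delta\big)\Big).
\end{aligned}
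\end{equation}

\begin{Thm}[{\cite[Theorem 3.2]{DKY}}]\label{main}
Let $M$ be a simple finite weight $\LL$-module of level zero with $T(1)_{re}\ne\emptyset$ and $T(2)_{re}\ne\emptyset$.
\begin{itemize}
\item[(i)] The sets $T$, $T(1)$, $T(2)$ are symmetric and closed. Each $T(i)_{im}$ equals $\ZZ\delta$ or $2\ZZ\delta$, and all roots in $T(2)$ are even when $T(2)_{im}=2\ZZ\delta$.
\item[(ii)] Let $V$ be a simple $\GG_T$-submodule of $M$.
\begin{itemize}
\item[(a)] $V\simeq\Ind_{\zeta_1}(U)$ for a functional $\zeta_1$ with $T^\circ_{\zeta_1}=\ZZ\delta\cup T(2)$ and a simple $\GG_{T^\circ_{\zeta_1}}$-module $U$.
\item[(b)] If $T(2)_{im}=\ZZ\delta$, then $U\simeq\Ind_{\zeta_2}(N)$ for a functional $\zeta_2$ on $\spn_\RR T^\circ_{\zeta_1}$ and a simple $\GG_{T'}$-module $N$, where $T':=(T^\circ_{\zeta_1})^\circ_{\zeta_2}$.
\item[(c)] If $T(2)_{im}=2\ZZ\delta$ and the weight multiplicities of $V$ are bounded, then the conclusion of {\rm(b)} holds, and the central elements of $\GG_{T^\circ_{\zeta_1}}$ that lie in $\sum_k\LL^{k\delta}$ annihilate $U$.
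\end{itemize}
\item[(iii)] Let $V$ be as in {\rm(ii)}, with bounded weight multiplicities if $T(2)_{im}=2\ZZ\delta$. Then $V\simeq\Ind_{\zeta_1}\Ind_{\zeta_2}\Ind_{\zeta_3}(\Omega)$, where $T'$ is finite, $\zeta_3$ is a functional on $\spn_\RR T'$, and $\Omega$ is cuspidal.
\end{itemize}
\end{Thm}

We deduce this from the following stronger statement, which does not require simplicity.

\begin{Thm}\label{none}
For every finite weight $\LL$-module $M$ of level zero, at least one of the sets $T(1)_{re}$ and $T(2)_{re}$ is empty.
\end{Thm}

\begin{rem}
For a quasi-integrable module, the real roots involving the $\epsilon_i$ are all full-locally nilpotent and those involving the $\delta_p$ are all hybrid, or the reverse. So for $m,n\geq1$ there is no quasi-integrable module of level zero. The results of \cite{Y2} are unaffected: at nonzero level, the weights $s_{\beta+4j\delta}s_\beta(\lambda)$ lie on a parabola instead of a line.
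\end{rem}

\begin{proof}[Proof of Theorems \ref{none} and \ref{main}]
Suppose that $\beta\in T(1)_{re}$ and that $M$ has a hybrid root. Lemma~\ref{key}(b) gives $t_\beta M=0$. If $\eta,\gamma$ are roots with $t_\eta M=0$ and $(\eta,\gamma)\ne0$, then $M$ is annihilated by
\[\LL^{\pm\gamma}=[t_\eta,\LL^{\pm\gamma}],\qquad\text{and hence by}\qquad t_\gamma\in[\LL^\gamma,\LL^{-\gamma}].\]
Starting from $\beta$ and following the chains in \eqref{conn}, we get $\LL^\gamma M=0$ for every real root $\gamma$. So no root is injective, which contradicts the existence of a hybrid root. This proves Theorem~\ref{none}.

Consequently no module satisfies the hypotheses of Theorem~\ref{main}, and all parts of that theorem follow.
\end{proof}

In \cite{DKY}, the isomorphisms in (ii)(a) and (iii) are printed with $M$ in place of $V$, and cuspidality is defined using arbitrary parabolic subsets. The proof above covers that formulation as well, since the hypotheses are the same.

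\subsection{Modules over the subalgebras}\label{s-sub}
We now construct the inductions in (ii) and (iii) for modules that need not come from $\LL$. Theorem~\ref{none} is not used here.

The next proposition gives the second induction, at any level. Its closest antecedents are \cite[\S2]{DG}, for affine Lie algebras, and \cite[Theorem 5.8]{Y1}, where all real roots are hybrid. The idea of obtaining the functional from the cone of injective roots comes from \cite{Fer,DMP}. We use Farkas' lemma \cite[\S7.3]{Sch}: if a vector of a finite dimensional rational vector space is not a nonnegative rational combination of a finite set $I$, then some functional is positive on that vector and nonpositive on $I$.

\begin{Pro}\label{second}
Let $V$ be a simple finite weight $\GG_S$-module that has a hybrid root.
\begin{itemize}
\item[(a)] There is a functional $\zeta$ with $\zeta(\delta)\ne0$ and $V_\zeta\neq0$. In particular, $S^\circ_\zeta$ is finite and $V\simeq\Ind_\zeta(V_\zeta)$.
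\item[(b)] Suppose that $V$ has level zero. If $q\ne0$ and $z\in\LL^{q\delta}$ satisfies $[z,\LL^\gamma]\subseteq\CC c$ for all $0\ne\gamma\in S$, then $zV=0$.
\end{itemize}
\end{Pro}
\begin{proof}
(a) For $\gamma\in S_{re}$, the operator $\operatorname{ad}x_\gamma$ is nilpotent, so the vectors killed by a power of $x_\gamma$ form a submodule. Hence $\gamma$ is injective or locally nilpotent. The set
\[C:=\{\nu\in\HH^*\mid\supp(V)+\nu\subseteq\supp(V)\}\]
is closed under addition and contains the injective roots.

Choose an injective root $\alpha$ and a locally nilpotent root $\gamma=\alpha+k\delta$. Replacing $\delta$ by $-\delta$ if necessary, assume $k>0$. If $-\gamma$ is injective, then $\alpha-\gamma\in C$. Otherwise $s_\gamma$ preserves $\supp(V)$, and therefore $C$, so $\alpha+s_\gamma(\alpha)=2(\alpha-\gamma)\in C$. In both cases $-2k\delta\in C$. It follows that
\begin{equation}\label{bound}
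\text{for each $\mu\in\HH^*$, we have $\mu+j\delta\notin\supp(V)$ for all large integers $j$.}
\end{equation}
Indeed, otherwise $\mu+j\delta$ would be a weight for arbitrarily large $j$ in one residue class modulo $2k$, hence for all $j$ in that class, contrary to Lemma~\ref{key}(a).

Fix $0\neq v\in V^\lambda$. By \eqref{bound}, for each $\dot\alpha\in\dot S$ we have $\LL^{\dot\alpha+j\delta}v=0$ for large $j$. So every coset $\dot\alpha+\ZZ\delta$ containing injective roots contains one with largest $j$. Let $I$ be the finite set of these roots. By \eqref{bound}, no positive integer multiple of $\delta$ lies in $C$. So Farkas' lemma gives a functional $\zeta$ with $\zeta(\delta)>0$ that is nonpositive on $I$, and hence on all injective roots.

Every root vector of $\mathfrak n:=(\GG_S)^+_\zeta$ is locally nilpotent on $V$. For real roots this follows from the choice of $\zeta$, and for positive multiples of $\delta$ it follows from \eqref{bound}. A nonsingular root vector $x$ satisfies $x^2=\frac12[x,x]=0$.

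Take a basis of $\mathfrak n$ consisting of homogeneous root vectors. Since $\dot S$ is finite and $\zeta(\delta)>0$, all but finitely many basis vectors kill $v$. List the exceptions $x_1,\dots,x_r$ first. By the PBW theorem,
\[\UU(\mathfrak n)v=\CC[x_1]\cdots\CC[x_r]\,v,\]
and this space is finite dimensional by local nilpotence. Choose a weight $\mu$ of this space with $\zeta(\mu-\lambda)$ maximal. Its vectors of weight $\mu$ are killed by $\mathfrak n$, so $V_\zeta\ne0$. Now apply Proposition~\ref{ind}(a).

(b) We may assume that $z$ is even or odd. Its kernel and image on $V$ are submodules. If $zV\ne0$, then $z$ is bijective, so $\supp(V)+q\ZZ\delta=\supp(V)$. This contradicts Lemma~\ref{key}(a).
\end{proof}

\begin{Thm}\label{sub}
Let $V$ be a simple finite weight $\GG_S$-module of level zero. Form the sets \eqref{T} for $V$, and suppose that $T=S$ and $T(2)_{re}\neq\emptyset$.
\begin{itemize}
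\item[(a)] There is a functional $\zeta_1$ with $T^\circ_{\zeta_1}=\ZZ\delta\cup T(2)$ such that $(\GG_T)^\pm_{\zeta_1}V=0$. The restriction $U$ of $V$ to $\GG_{T^\circ_{\zeta_1}}$ is simple, and $V\simeq\Ind_{\zeta_1}(U)$.
\item[(b)] There is a functional $\zeta_2$ such that $T'=(T^\circ_{\zeta_1})^\circ_{\zeta_2}$ is finite and $U\simeq\Ind_{\zeta_2}(N)$ for a simple $\GG_{T'}$-module $N$.
\item[(c)] For $q\ne0$, an element of $\LL^{q\delta}$ annihilates $U$ if it commutes modulo $\CC c$ with $\LL^\gamma$ for all $0\ne\gamma\in T^\circ_{\zeta_1}$.
\item[(d)] $V\simeq\Ind_{\zeta_1}\Ind_{\zeta_2}\Ind_{\zeta_3}(\Omega)$ for a functional $\zeta_3$ on $\spn_\RR T'$ and a cuspidal module $\Omega$.
\end{itemize}
\end{Thm}

Part (c) is the assertion about the center in the form in which it is proved and used in \cite{DKY}.

\begin{proof}
If $\gamma\in T$, $\beta\in T(1)_{re}$ and $(\gamma,\beta)\neq0$, then $\LL^\gamma=[t_\beta,\LL^\gamma]$ annihilates $V$ by Lemma~\ref{key}(b). So the injective roots are orthogonal to $T(1)_{re}$, and hence so are all elements of $\ZZ\delta\cup T(2)$.

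No other $\gamma\in T$ is orthogonal to $T(1)_{re}$. This is clear if $\gamma\in T(1)_{re}$. Otherwise $\gamma$ is nonsingular and lies in $\frac1\kappa(\dot\beta+\dot\beta')+\ZZ\delta$ with $\dot\beta\in\dot T(1)_{re}$ and $\dot\beta'\in\dot T_{re}$. By the table, one of $\dot\beta,\dot\beta'$ lies in the span of the $\epsilon_i$ and the other in the span of the $\delta_p$. Thus $(\gamma,\dot\beta)=(\dot\beta,\dot\beta)/\kappa\ne0$.

As $\dot T$ is finite, (a) therefore holds for $\zeta_1=(\rho,\cdot)$ with $\rho$ generic in $\spn_\RR\dot T(1)_{re}$. Parts (b) and (c) are Proposition~\ref{second} applied to $U$. Part (d) follows from Proposition~\ref{ind}(b) applied to $N$.
\end{proof}

Finally, the hypotheses of Theorem~\ref{sub} can hold with both $T(1)_{re}$ and $T(2)_{re}$ nonempty.

\begin{exa}\label{example}
In type $D(m+1,n)^{(2)}$ with $n\ge2$, let $S_p:=\pm2\delta_p+2\ZZ\delta$ and $S:=\ZZ\delta\cup S_1\cup S_2$. Define $\zeta$ by $\zeta(\delta)=\zeta(2\delta_1)=\zeta(2\delta_2)=1$, so that $S^\circ_\zeta=\{0\}$. Choose $\lambda\in\HH^*$ with $\lambda(c)=(\lambda,\delta_1)=0$ and $\langle\lambda,2\delta_2\rangle\notin\ZZ$. The highest weight module $V:=\Ind_\zeta(\CC_\lambda)$ is a simple finite weight $\GG_S$-module of level zero.

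The root spaces of $S_1$ generate an ideal of $\GG_S$ that meets $\HH$ in $\CC t_{\delta_1}+\CC c\subseteq\ker\lambda$. So $V$ is a module over the quotient by this ideal, and the roots of $S_1$ are full-locally nilpotent. The $\zeta$-positive roots of $S_2$ are locally nilpotent. By Lemma~\ref{basic}(c) their negatives are not, so these are injective. Hence $T(1)_{re}=S_1$, $T(2)_{re}=S_2$ and $T=S$.
\end{exa}

\begin{thebibliography}{DMP}
\bibitem[Ch]{Ch} V. Chari, \emph{Integrable representations of affine Lie-algebras}, Invent. Math. 85 (1986), 317--335.

\bibitem[DKY]{DKY} A. Daneshvar, H. Kiamehr and M. Yousofzadeh, \emph{Quasi-integrable modules over affine Lie superalgebras (Critical level)}, arXiv:2402.16340.

\bibitem[DG]{DG} I. Dimitrov and D. Grantcharov, \emph{Classification of simple weight modules over affine Lie algebras}, arXiv:0910.0688.

\bibitem[DMP]{DMP} I. Dimitrov, O. Mathieu and I. Penkov, \emph{On the structure of weight modules}, Trans. Amer. Math. Soc. 352 (2000), 2857--2869.

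\bibitem[Fer]{Fer} S. L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Sch]{Sch} A. Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[vdL]{vdL} J. W. van de Leur, \emph{A classification of contragredient Lie superalgebras of finite growth}, Comm. Algebra 17 (1989), 1815--1841.

\bibitem[Y1]{Y1} M. Yousofzadeh, \emph{Finite weight modules over twisted affine Lie superalgebras}, J. Algebra 564 (2020), 436--479; arXiv:1903.04861.

\bibitem[Y2]{Y2} M. Yousofzadeh, \emph{Quasi-integrable modules, a class of non-highest weight modules over twisted affine Lie superalgebras}, arXiv:2202.00656.

\bibitem[Y3]{Y3} M. Yousofzadeh, \emph{Admissible modules over affine Lie superalgebras: The final step in the characterization}, arXiv:2601.21614.
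\end{thebibliography}

\end{document}
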